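# RECOVERY OF THE SAMPLE OF REGRESSION ERRORS

Claude

*Autonomous unpublished manuscript*

Whether residuals can replace the unobserved errors of a nonparametric regression has been studied one procedure and one loss at a time. This article treats all procedures and all bounded losses together. Let the predictor be $d$-dimensional, let the regression and scale functions have smoothness $\beta$, and let the logarithm of the error density have smoothness $\alpha>1$. It is shown that $n$ observations can be transformed into $n$ numbers whose joint distribution approaches, in total variation, that of the standardized errors if and only if
$$\frac\beta d>\max\Big\{\frac1{2\alpha-2},\ \frac5{8\alpha-6},\ \frac14\Big\}.$$
Strictly below this threshold the distance tends to one. The transformation is explicit and data-driven, and it requires no smoothness of the design density. The result holds for homoscedastic and heteroscedastic models, with errors supported on the whole line.

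## 1. Introduction

Consider $n$ independent and identically distributed (i.i.d.) pairs from the homoscedastic model
$$Y_l=m(X_l)+\xi_l,\qquad l=1,\ldots,n,\tag{1.1}$$
or from the heteroscedastic model
$$Y_l=m(X_l)+\sigma(X_l)\xi_l,\qquad l=1,\ldots,n.\tag{1.2}$$
The predictors have density $p$ on $[0,1]^d$, the errors have density $f$, and none of $m,\sigma,p,f$ is known. To estimate $f$, test a hypothesis about it or construct a confidence band for it, one usually computes residuals and treats them as a sample from $f$.

Pinsker proposed to judge this practice against an oracle that sees the errors. Efromovich [7] proved that a blockwise-shrinkage estimate computed from residuals matches the oracle in mean integrated squared error (MISE). His conditions are that $d=1$, the nuisance functions are differentiable and $f$ is twice differentiable. He noted that irregularity sets in for rougher $f$, left open model (1.2) with errors of infinite support, and conjectured that many other results for direct observations extend to residuals; see [7], Sections 4.3, 4.4 and 4.7.

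The related literature treats particular procedures. The empirical distribution of residuals is studied in [1, 16, 17], goodness-of-fit tests in [10], and pointwise density estimation in [20]. For instance, [16] estimates the error distribution function efficiently when $\beta>3d/2$, under weaker conditions on the errors than ours. The error variance is understood best: here $\beta=d/4$ is the boundary for root-$n$ estimation [2, 22, 23].

One statement would settle the conjecture for all procedures. Suppose that the data can be transformed into a vector that no test can distinguish from the oracle's. Then anything the oracle does can be repeated on this vector, with asymptotically the same outcome. This is a comparison of experiments in the sense of Le Cam [12]. Such comparisons are known for regression and density estimation [4, 8, 15, 19]. In those regression results, however, the error density is a fixed part of the model and $m$ is the parameter.

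This article finds exactly when the transformation exists. The oracle is given the errors up to a common location, and in (1.2) up to a common scale. Some such reduction is unavoidable even for constant $m$ (Section 4.1), and it does not affect nonparametric rates or constants (Corollary 2). The answer is $\beta>d\kappa(\alpha)$, where
$$\kappa(\alpha):=\max\Big\{\frac1{2\alpha-2},\frac5{8\alpha-6},\frac14\Big\}.\tag{1.3}$$
The three terms are the largest for $1<\alpha\le2$, $2\le\alpha\le13/4$ and $\alpha\ge13/4$, respectively. We know of no earlier necessary and sufficient condition of this kind.

Several ingredients are borrowed. Recursive residuals go back to [6], and the pilot estimate uses Lepski's rule [13]. The quadratic terms are estimated by the double cross-fitting of [18]; see also [22]. Moving a noisy point by half of Tweedie's step, in order to restore a distribution, is studied in [3, 9, 14]. Filling in a few missing observations is a standard device [19]. The comparison of Bayes risks in the lower bound follows [5, 21], and its $d/4$ branch adapts the moment-matching idea of [23].

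Section 2 illustrates the threshold, Section 3 states the results and Section 4 discusses them. Appendix A proves sufficiency and Appendix B proves necessity.

## 2. Several examples

In the setting $d=\beta=1$ of [7], the condition is $\alpha>3/2$. For a twice differentiable regression function, it is $\alpha>2$ when $d=4$ and $\alpha>21/8$ when $d=6$. When $d\ge8$, no smoothness of the error density is enough.

The following three examples are heuristic, and Appendix B makes them rigorous. Write $\delta=n^{-\beta/(2\beta+d)}$ for the accuracy with which $m$ can be estimated.

First, let $f$ carry a ripple of wavelength $\delta$ and height $\delta^\alpha$. Uncertainty about $m$ erases a fixed fraction of the ripple. This is harmless only if the oracle cannot see the ripple either, that is, if $n\delta^{2\alpha}\to0$. This gives the first term in (1.3).

Second, let $f$ carry $N=n^{1/(2\alpha+1)}$ bumps of width $1/N$ and unknown signs, each at the limit of detectability. The statistician loses a fraction $(N\delta)^2$ of the information about each sign, and so misjudges about $N(N\delta)^2$ more signs than the oracle. The number of mistakes fluctuates on the scale $N^{1/2}$. The loss is therefore visible unless $N^{5/2}\delta^2\to0$, which gives the second term.

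Third, a rough $m$ can oscillate between neighboring predictors and imitate noise. It can then hide a change of order $n^{-2\beta/d}$ in the error variance, while the oracle detects changes of order $n^{-1/2}$. This gives the third term.

The theorems below show that there is no fourth obstacle.

## 3. Matching the oracle in every decision problem

### 3.1. Model and assumptions

For $s>0$, let $\|g\|_{s,A}$ be the Hölder norm on $A$. It is the sum of the sup-norms of the derivatives of order less than $s$ and the $(s-j)$-Hölder seminorms of those of the highest such order $j$. We omit $A=[0,1]^d$. Fix $\alpha>1$, $\beta>0$ and $L>1$.

**ASSUMPTION A.** The design density satisfies $L^{-1}\le p\le L$, and $\|m\|_\beta\le L$. In model (1.2), also $\|\sigma\|_\beta\le L$ and $\sigma\ge L^{-1}$.

**ASSUMPTION B.** The error is independent of the predictor and has zero mean. In model (1.2) it has unit variance. It satisfies $Ee^{|\xi|/L}\le L$, and its density is positive with $\|\log f\|_{\alpha,[-u,u]}\le Lu^L$ for all $u\ge1$.

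Conditions of this type are used in [11]. Normal and logistic densities and finite normal mixtures satisfy them for every $\alpha$, with a suitable $L$.

For $z\in\mathbb R^n$ with sample mean $\bar z$ and standard deviation $s_z$, set $\mathbf S(z):=(z_l-\bar z)_{l\le n}$ in model (1.1) and $\mathbf S(z):=((z_l-\bar z)/s_z)_{l\le n}$ in model (1.2). The oracle observes $\mathbf S(\boldsymbol\xi)$. With $\mathrm{TV}$ denoting the total variation distance between laws, the deficiency is
$$\Delta_n:=\inf_{\mathbf U}\ \sup\ \mathrm{TV}(\mathbf U,\mathbf S(\boldsymbol\xi)).$$
The infimum is over all randomized statistics, and the supremum is over all parameters that satisfy Assumptions A and B.

### 3.2. Notational convention

Positive constants $c$ and $C$ do not depend on $n$ or on the unknown functions. The symbol $\Lambda$ denotes a generic quantity $C(\log n)^C$. We set $\lambda:=\exp(\sqrt{\log n})$ and $\langle\phi\rangle:=\int\phi(x)p(x)\,dx$, and we take $n$ sufficiently large.

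Let $\mathbf Y:=Y$ in (1.1) and $\mathbf Y:=(Y,Y^2)$ in (1.2), and put $\vartheta(x):=E(\mathbf Y|X=x)$. Fix an integer $r\geq1$. For $D\in\{1,2^d,4^d,\ldots\}$, let $\tilde\vartheta_D$ be the least squares estimate of $\vartheta$ by a polynomial of degree less than $r$ on each of $D$ congruent cubes.

### 3.3. Corrected residuals

Set $n_0:=\lceil n^{1/4}\rceil$ and $n_j:=\min(2n_{j-1},n)$. Stage $j\ge1$ transforms the observations with $n_{j-1}<l\le n_j$, and it is trained on earlier ones only. Put $k:=\lfloor n_{j-1}/5\rfloor$ and cut the first $5k$ observations into consecutive subsamples $S_1,\ldots,S_5$ of size $k$.

*Step 1.* From $S_1$ compute $\hat\vartheta:=\tilde\vartheta_D$, where $D\le k/\lambda$ is the smallest value such that
$$\|\tilde\vartheta_D-\tilde\vartheta_{D'}\|_\infty\le\lambda(D'/k)^{1/2}\quad\text{for all }D\le D'\le k/\lambda.$$
Put $\hat m:=\hat\vartheta_1$. Put $\hat\sigma:=(\hat\vartheta_2-\hat\vartheta_1^2)^{1/2}$ in (1.2), and $\hat\sigma=\sigma=1$ in (1.1). A residual is
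$$W:=\frac{Y-\hat m(X)}{\hat\sigma(X)}=a(X)+(1+t(X))\xi,\qquad a:=\frac{m-\hat m}{\hat\sigma},\quad t:=\frac\sigma{\hat\sigma}-1.$$
The functions $a,t$ of the first stage are denoted by $a_0,t_0$.

*Step 2.* Each of the seven functions
$$\phi\in\{a,\ t,\ a^2,\ at,\ t^2,\ a_0-a,\ t_0-t\}$$
equals $\Phi(x,\vartheta(x))$ for a known $\Phi$. Let $\Phi_0(x),\Phi_1(x),\Phi_2(x)$ be the value, gradient and Hessian of $\Phi(x,\cdot)$ at $\hat\vartheta(x)$. Take the largest $D\le k/\lambda^8$, and let $u_2,u_3$ be the functions $\tilde\vartheta_D-\hat\vartheta$ with $\tilde\vartheta_D$ computed from $S_2$ and $S_3$. With $R_l:=\mathbf Y_l-\hat\vartheta(X_l)$, estimate $\langle\phi\rangle$ by
$$[\phi]:=\frac1k\sum_{l\in S_4}\Big\{\Phi_0+\Phi_1^\top R_l+\tfrac12R_l^\top\Phi_2(u_2+u_3)-\tfrac12u_2^\top\Phi_2u_3\Big\},\tag{3.1}$$
where all functions are evaluated at $X_l$. Define
$$\hat V(w):=[a^2]-[a]^2+2([at]-[a][t])w+([t^2]-[t]^2)w^2.$$
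Write $|P|_*$ for the largest absolute coefficient of a polynomial $P$, and set $\hat v:=|\hat V|_*$.

*Step 3.* If $\hat v\le\lambda^{-1}k^{-1/2}$, put $T(w):=w$. Otherwise put $b:=\lambda\hat v^{2/5}$ and $\tau:=1/(kb^5)$. Let $\hat q$ be the kernel density estimate from the residuals of $S_5$, with bandwidth $b$ and a smooth even probability kernel supported on $[-1,1]$. Then put
$$T(w):=w+\tfrac12\{\hat V'(w)+\hat V(w)\hat\psi(w)\},\qquad\hat\psi:=\hat q'/(\hat q+\tau).\tag{3.2}$$

*Step 4.* For $n_{j-1}<l\le n_j$ output
$$Z_l:=T(W_l)+[a_0-a]+[t_0-t]\,\frac{T(W_l)-[a]}{1+[t]}.\tag{3.3}$$

Step 3 undoes the blur caused by the pilot estimate. Step 4 gives every stage the location and scale of the first. If some quantity is undefined, the stage outputs zeros.

Finally, each of $Z_1,\ldots,Z_{n_0}$ is generated independently by adding a uniform variable on $[-n^{-1/3},n^{-1/3}]$ to a randomly chosen $Z_l$, $l>n_0$. The vector $\mathbf Z:=(Z_1,\ldots,Z_n)$ is constructed without knowledge of $\alpha,\beta,L$ or $p$.

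### 3.4. Main assertions

Both theorems hold for each of the models (1.1) and (1.2).

**THEOREM 1.** *Let $d\kappa(\alpha)<\beta\le r$. Uniformly under Assumptions A and B,*
$$\mathrm{TV}(\mathbf S(\mathbf Z),\mathbf S(\boldsymbol\xi))\le C(\log n)^Ce^{-\sqrt{\log n}}.\tag{3.4}$$
*Moreover, $\mathbf Z$ is within the same distance of a vector $(\mu+\varsigma\xi_l^*)_{l\le n}$. Here the $\xi_l^*$ are i.i.d. from $f$ and independent of $(\mu,\varsigma)$, $|\mu|+|\varsigma-1|\le n^{-c}$, and $\varsigma=1$ in model (1.1).*

**THEOREM 2.** *Let $L\ge L_0$, where $L_0$ depends only on $\alpha$. If $\beta=d\kappa(\alpha)$, then $\liminf\Delta_n>0$. If $\beta<d\kappa(\alpha)$, then $\Delta_n\to1$. This remains true if the design is known to be uniform and the scale function is known to be constant.*

Since $r$ is arbitrary, for $L\ge L_0$ we have $\Delta_n\to0$ if and only if $\beta>d\kappa(\alpha)$.

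### 3.5. Procedures designed for direct observations

**COROLLARY 1.** *Under the assumptions of Theorem 1, consider any decision rule and any loss with values in $[0,1]$. When $\mathbf S(\boldsymbol\xi)$ is replaced by $\mathbf S(\mathbf Z)$, the risk changes by at most the right side of (3.4).*

For example, any location-scale invariant test of normality keeps its asymptotic size, and its power against every sequence of alternatives in the class. Coverage probabilities and limit distributions of procedures based on the standardized sample carry over in the same way.

For density estimation one may also compare with the oracle that sees the raw errors. Let $\check g(\cdot;z)$ be any density estimate for direct observations $z$. Set $\hat f(u):=s\,\check g(\bar Z+su;\mathbf Z)$, where $s:=1$ in (1.1) and $s:=s_Z$ in (1.2). Let $\mathcal G_n(f)$ be the set of densities of $\mu+\varsigma\xi$ with $(\mu,\varsigma)$ as in Theorem 1.

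**COROLLARY 2.** *Under the assumptions of Theorem 1, let $1\le q\le\infty$, $B<\infty$ and $n^{1/2}r_n\to\infty$. Then, uniformly,*
$$E\min\{r_n^{-2}\|\hat f-f\|_q^2,B\}\le\sup_{g\in\mathcal G_n(f)}E_g\min\{r_n^{-2}\|\check g-g\|_q^2,B\}+o(1),$$
*where $E_g$ refers to $n$ direct observations from $g$.*

Passing from $f$ to $\mathcal G_n(f)$ changes a Sobolev or Hölder norm by a factor $1+o(1)$. Hence nonparametric upper bounds over such balls are inherited together with their constants, for truncated losses. In particular, for errors satisfying Assumption B, the Pinsker bound of [7], Corollary B1, extends in this sense to heteroscedastic regression with infinite support.

## 4. Discussion

**4.1.** The raw errors cannot be simulated even when $m$ is constant. Let $f_0$ be logistic. Choose a smooth compactly supported $h$ with $\int hf_0=\int uh(u)f_0(u)\,du=0$ and $\int hf_0'\ne0$. Compare $(m,f)=(0,f_0)$ with $(\mu n^{-1/2},f_0(1+n^{-1/2}h))$. By local asymptotic normality, the distance between the two error samples tends to a strictly increasing function of $\|h\|_{L_2(f_0)}$. The distance between the two data sets tends to the same function of $\|h-\mu f_0'/f_0\|_{L_2(f_0)}$, which is smaller for a suitable $\mu$.

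**4.2.** The pilot enters the proof only through the bound (A.2). Any estimate with this accuracy, such as a wavelet one, may replace it. If $\beta>d/2$, the proof shows that $T$ is the identity with probability tending to one. Recursive residuals then need only the affine adjustment (3.3).

**4.3.** The slow rate in (3.4) comes from using one $\lambda$ for all smoothness indices. With $\lambda=n^\epsilon$ and a small $\epsilon=\epsilon(\alpha,\beta,d)$, the same proof gives $\Delta_n=O(n^{-c})$. The exact order of $\Delta_n$ is not determined here. Nor do we determine the threshold for simulating only a fixed fraction of the errors.

**4.4.** Total variation controls bounded losses. Untruncated MISE, errors with finite support and errors that depend on the predictor are treated in [7] and are not covered by Theorem 1. Polynomial tails are not covered either.

## APPENDIX A: PROOF OF SUFFICIENCY

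We may assume $\alpha\le4$. Indeed, $\kappa(\alpha)=1/4$ for $\alpha\ge4$, and Assumption B with $\alpha>4$ implies it with $\alpha=4$ and a larger $L$.

Put $\gamma:=\beta/(2\beta+d)$ and $\delta:=\lambda k^{-\gamma}$, and let $\delta_0\ge\delta$ be the value of $\delta$ at the first stage. The condition $\beta>d\kappa(\alpha)$ is equivalent to the three inequalities $2\alpha\gamma>1$, $(8\alpha+4)\gamma>5$ and $6\gamma>1$. Since $k\ge n^{1/4}/6$, at every stage
$$\delta_0+k\delta^{2\min(\alpha,3)}+k\delta^{(8\alpha+4)/5}+k^{1-4\beta/d}\le n^{-c}.\tag{A.1}$$
We use repeatedly that $\lambda=n^{o(1)}$ and $\Lambda=\lambda^{o(1)}$.

**LEMMA A1.** *With probability at least $1-C/n$, the predictors of a subsample are such that the following holds, conditionally on them, for all $D\le k/\lambda$. The bias of $\tilde\vartheta_D$ is at most $CD^{-\beta/d}$. Its random part $e_D$ is independent over the cubes $Q$, and $E\sup_Q|e_D|^2\le CD/k$. Further, with probability at least $1-C/n$,*
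$$\|\hat\vartheta-\vartheta\|_\infty\le C\delta.\tag{A.2}$$

**PROOF.** On each cube consider the Gram matrix of the rescaled monomials. Its expectation has eigenvalues of order $k/D\ge\lambda$. By Bernstein's inequality and a union bound, the same is true of all the Gram matrices with probability at least $1-C/n$.

On this event $\tilde\vartheta_D(x)$ is a weighted sum of at most $Ck/D$ responses. The weights are bounded by $CD/k$ and reproduce polynomials of degree less than $r$. Since $\|\vartheta\|_\beta\le C$, the bias bound follows.

The conditional $L_i$ norm of $\mathbf Y-\vartheta(X)$ is at most $Ci^2$ for $i\ge2$. By the Marcinkiewicz–Zygmund inequality, each coefficient of $e_D$ on a cube has $L_i$ norm at most $Ci^{5/2}(D/k)^{1/2}$. Taking $i=2$ gives the second-moment bound. Taking $i=4\log n$ and using Markov's inequality gives $\|e_D\|_\infty\le\Lambda(D/k)^{1/2}$ for all $D$, with probability at least $1-C/n$.

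Let $D_*$ be the smallest admissible value with $D_*\ge k^{d/(2\beta+d)}$. For $D\ge D_*$ the total error is at most $\Lambda(D/k)^{1/2}$, so $D_*$ passes the test of Step 1. The selected $D$ is therefore at most $D_*$, and $\|\hat\vartheta-\vartheta\|_\infty\le(\lambda+\Lambda)(D_*/k)^{1/2}\le C\delta$. $\square$

Fix a stage. The first-stage pilot uses a part of the current $S_1$. Until the end of Lemma A4 we condition on $S_1$ and assume that both pilots satisfy (A.2). Then $|a|+|t|\le C\delta$ and $|a_0|+|t_0|\le C\delta_0$.

**LEMMA A2.** *With probability at least $1-C\lambda^{-2}$, the error $|[\phi]-\langle\phi\rangle|$ is at most $C\lambda k^{-1/2}$ for $\phi=a,t$, and at most $C\lambda^{-3}k^{-1/2}$ for the other five functions.*

**PROOF.** The derivatives of $\Phi(x,\cdot)$ up to order three are bounded in a fixed neighborhood of $\hat\vartheta(x)$. Put $\omega:=\sup_x(|\Phi_0|+|\Phi_1|)$. Then $\omega\le C$ for $a$ and $t$, $\omega=0$ for the three products, and $\omega\le C\delta_0\le\lambda^{-4}$ for the two differences.

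Condition on predictors in $S_2$ and $S_3$ as in Lemma A1, and put $u:=\vartheta-\hat\vartheta$. Given also the responses in $S_2$ and $S_3$, the mean of (3.1) is
$$\langle\Phi_0+\Phi_1^\top u+\tfrac12u^\top\Phi_2u\rangle-\tfrac12J,\qquad J:=\langle(u_2-u)^\top\Phi_2(u_3-u)\rangle.$$
The first term is $\langle\phi\rangle+O(\delta^3)$.

The contributions $J_Q$ of the cubes to $J$ are independent, and so are $u_2$ and $u_3$. Lemma A1 gives
$$|EJ_Q|\le CD^{-1-2\beta/d},\qquad EJ_Q^2\le CD^{-2}(D^{-2\beta/d}+D/k)^2.$$
Since $D\asymp k\lambda^{-8}$, (A.1) yields $EJ^2\le C(D^{-4\beta/d}+D/k^2)\le C\lambda^{-8}/k$.

Also $E|u_i(x)|^2\le C(\delta^2+D^{-2\beta/d}+D/k)\le C\lambda^{-8}$ for $i=2,3$. Hence the conditional variance of (3.1) has expectation at most $C(\omega^2+\lambda^{-8})/k$. By (A.1), $\delta^6\le\lambda^{-8}/k$. The mean squared error of $[\phi]$ is thus at most $C(\omega^2+\lambda^{-8})/k$, and Markov's inequality completes the proof. $\square$

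Let $q$ be the density of the residual $W$ of a new observation. Let $g$ be the density of $\xi':=\langle a\rangle+(1+\langle t\rangle)\xi$. Then
$$W=\xi'+A+B\xi',\qquad B:=\frac{t(X)-\langle t\rangle}{1+\langle t\rangle},\quad A:=a(X)-\langle a\rangle-B\langle a\rangle.$$
The pair $(A,B)$ has zero mean, is independent of $\xi'$ and is bounded by $C\delta$.

Put $V(w):=E(A+Bw)^2$. Its coefficients differ by $O(\delta^3)$ from those of $\mathrm{Var}(a(X)+t(X)w)$. On the event of Lemma A2 we therefore have
$$|V|_*\le C\delta^2,\qquad|\hat V-V|_*\le C\lambda^{-3}k^{-1/2}.\tag{A.3}$$

**LEMMA A3.** *On $\{|w|\le2\log^2n\}$ the following holds. If $\alpha\le2$, then $|q-g|\le\Lambda\delta^\alpha g$. If $\alpha>2$, then*
$$|q-g-\tfrac12(Vg)''|\le\Lambda\delta^{\min(\alpha,3)}g,\qquad|q^{(i)}-g^{(i)}|\le\Lambda\delta^{\alpha-2}g,\quad i=0,1,2.\tag{A.4}$$

**PROOF.** By Assumption B, $\log g$ has Hölder norm at most $\Lambda$ on $\{|w|\le3\log^2n\}$. So there is an interval $I_w$, centered at $w$ and of length $1/\Lambda$, on which $g$ stays within a factor 2 of $g(w)$ and
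$$\|g\|_{\alpha,I_w}\le\Lambda g(w).\tag{A.5}$$

We have $q(w)=EG_w(A,B)$, where $G_w(A,B):=(1+B)^{-1}g((w-A)/(1+B))$. Let $i<\alpha$. By (A.5), the function $(A,B)\mapsto\partial_w^iG_w(A,B)$ has Hölder norm of order $\alpha-i$ at most $\Lambda g(w)$, on a ball of radius $1/\Lambda$ about the origin.

Apply Taylor's formula at the origin. Linear terms have zero mean, so $|q^{(i)}-g^{(i)}|\le\Lambda\delta^{\min(\alpha-i,2)}g$. For $\alpha>2$ the quadratic term of $G_w$ is $\frac12\partial_w^2\{(A+Bw)^2g(w)\}$. This is seen by differentiating $E\chi(\xi'+s(A+B\xi'))$ twice at $s=0$, for fixed $(A,B)$ and a test function $\chi$. Its mean is $\frac12(Vg)''$, and the remainder is at most $\Lambda\delta^{\min(\alpha,3)}g$. $\square$

Let $H$ be the Hellinger distance, with $H^2(q,g)=\int(\sqrt q-\sqrt g)^2$.

**LEMMA A4.** *With probability at least $1-C\lambda^{-2}$, the map $T$ is such that, given the training data, $kH^2(T(W),\xi')\le\Lambda\lambda^{-2}$.*

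**PROOF.** Work on the event of Lemma A2, and put $I:=[-\log^2n,\log^2n]$. Each of $W$ and $\xi'$ exceeds $\frac12\log^2n$ in absolute value with probability at most $n^{-2}$.

Suppose first that $\hat v\le\lambda^{-1}k^{-1/2}$. Then $|V|_*\le2\lambda^{-1}k^{-1/2}$. Lemma A3 and (A.1) give $|q-g|\le\Lambda\lambda^{-1}k^{-1/2}g$ on $I$, and the assertion follows.

Now suppose that $\hat v>\lambda^{-1}k^{-1/2}$. By (A.3), $\hat v\le2|V|_*\le C\delta^2$. Hence $k\delta^4\ge c\lambda^{-2}$, and (A.1) forces $\alpha>2$. Moreover,
$$k^{-1/5}\le b\le C\lambda\delta^{4/5},\qquad k^{-1}\le\tau\le1,\qquad\eta:=(\lambda\delta^{4/5})^{\alpha-2}\le n^{-c}.$$

*The score estimate.* Condition on $S_1,\ldots,S_4$, which fixes $b$. Let $w\in I$ and $i\le2$. By (A.4), (A.5) and the symmetry of the kernel, $|E\hat q^{(i)}-g^{(i)}|\le\Lambda\eta g$. The statistic $\hat q^{(i)}(w)$ is a sum of independent terms bounded by $C\tau$, and its variance is at most $\Lambda g(w)\tau$.

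Apply Bernstein's inequality on a grid of mesh $n^{-3}$. Between grid points use the Lipschitz constant $Cb^{-4}\le Cn$. With probability at least $1-C/n$ this gives
$$|\hat q^{(i)}-g^{(i)}|\le\Lambda(\eta g+\sqrt{g\tau}+\tau)\quad\text{on }I,\qquad i=0,1,2.$$
The case $i=0$ implies $g\le2\hat q+\Lambda\tau$, and so $\hat q+\tau\ge(g+\tau)/\Lambda$. Since $|g^{(i)}|\le\Lambda g$, for $i=1,2$ we obtain
$$\Big|\frac{\hat q^{(i)}}{\hat q+\tau}-\frac{g^{(i)}}g\Big|=\frac{|\hat q^{(i)}-g^{(i)}-(g^{(i)}/g)(\hat q+\tau-g)|}{\hat q+\tau}\le\Lambda\Big(\eta+\sqrt{\frac\tau{g+\tau}}\Big).$$

Put $\psi:=g'/g$. Then $\psi'=g''/g-\psi^2$ and $\hat\psi'=\hat q''/(\hat q+\tau)-\hat\psi^2$. Therefore $|\hat\psi|+|\hat\psi'|\le\Lambda$ on $I$, and
$$\int_I\{(\hat\psi-\psi)^2+(\hat\psi'-\psi')^2\}g\le\Lambda(\eta^2+\tau).\tag{A.6}$$

*The change of variables.* Put $h(w):=T(w)-w$. On $I$ we have $|h|+|h'|\le\Lambda\hat v=o(1)$, so $T$ is increasing there. Let $g_T:=g(T)T'$. The Hellinger affinity between $T(W)$ and $\xi'$ is at least $\int_I\sqrt{qg_T}$. Also $q\ge g/2$ on $I$, by (A.4). Hence
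$$H^2(T(W),\xi')\le2\int_I\frac{(q-g_T)^2}g+P(W\notin I)+P(\xi'\notin T(I)),\tag{A.7}$$
and the two probabilities are at most $n^{-2}$ each.

Expanding $\log g$ gives $g_T=g\{1+\psi h+h'+O(\Lambda\hat v^2)\}$. For $h_*:=\frac12(V'+V\psi)$ we have the identity
$$g(\psi h_*+h_*')=(gh_*)'=\tfrac12(Vg)''.$$
Compare $h$ with $h_*$ and use (A.4). On $I$,
$$|q-g_T|/g\le\Lambda\{\hat v|\hat\psi-\psi|+\hat v|\hat\psi'-\psi'|+|\hat V-V|_*+\hat v^2+\delta^{\min(\alpha,3)}\}.$$
Together with (A.3), (A.6) and (A.7) this yields
$$kH^2\le\Lambda\{k\hat v^2\eta^2+k\hat v^2\tau+\lambda^{-6}+k\delta^8+k\delta^{2\min(\alpha,3)}+n^{-1}\}.$$
Here $k\hat v^2\tau=\lambda^{-5}$ and $k\hat v^2\eta^2\le C\lambda^4k\delta^{(8\alpha+4)/5}$. Now apply (A.1). $\square$

**PROOF OF THEOREM 1.** Put $(\mu,\varsigma):=(\langle a_0\rangle,1+\langle t_0\rangle)$ if the first pilot satisfies (A.2), and $(\mu,\varsigma):=(0,1)$ otherwise. This pair is a function of the first $n_0$ observations, and $|\mu|+|\varsigma-1|\le C\delta_0$. Let $g_0$ be the density of $\mu+\varsigma\xi$ for fixed $(\mu,\varsigma)$.

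Consider one stage, on the events of Lemmas A1, A2 and A4. If $T(W_l)$ in (3.3) is replaced by $\xi'$, the result is $\mu'+\varsigma'\xi$, where
$$\mu'=\langle a\rangle+[a_0-a]+[t_0-t]\frac{\langle a\rangle-[a]}{1+[t]},\qquad\varsigma'=1+\langle t\rangle+[t_0-t]\frac{1+\langle t\rangle}{1+[t]}.$$
Lemma A2 gives $|[t_0-t]|\le n^{-c}$, and hence $|\mu'-\mu|+|\varsigma'-\varsigma|\le C\lambda^{-3}k^{-1/2}$.

Assumption B bounds $\int(1+u^2)(f')^2/f$. The Hellinger distance between $\mu'+\varsigma'\xi$ and $\mu+\varsigma\xi$ therefore has the same order. By Lemma A4, the conditional law of an output is within Hellinger distance $\Lambda\lambda^{-1}k^{-1/2}$ of $g_0$.

Given the past, the stage produces at most $9k$ i.i.d. outputs. Their joint law is thus within total variation $\Lambda/\lambda$ of a sample from $g_0$, except on an event of probability $C\lambda^{-2}$.

Now replace the outputs by fresh samples from $g_0$, one stage at a time, beginning with the last. Condition on the observations that precede the stage being replaced. The earlier outputs are then fixed, and the later, already replaced, outputs are independent of this stage. So each replacement changes the joint law by at most $\Lambda/\lambda$. There are at most $\log_2n$ stages. Hence $(Z_l)_{l>n_0}$ is within $\Lambda/\lambda$ of $(\mu+\varsigma\xi^*_l)_{l>n_0}$.

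The first $n_0$ outputs are drawn from a kernel estimate with bandwidth $n^{-1/3}$. For a sample from $g_0$, this estimate has expected $L_1$ error at most $Cn^{-1/3}$, because $\|g_0'\|_1$ and the second moment of $g_0$ are bounded. These draws add at most $Cn_0n^{-1/3}\le Cn^{-1/12}$ to the distance. This proves the second assertion. The first follows because $\mathbf S((\mu+\varsigma\xi_l^*)_l)=\mathbf S(\boldsymbol\xi^*)$. $\square$

**PROOF OF COROLLARIES 1 AND 2.** Corollary 1 is immediate from (3.4).

In Corollary 2 the loss is bounded, so we may take $Z_l=\mu+\varsigma\xi_l^*$. Put $s_*:=s/\varsigma$. Then $sg_0(\bar Z+su)=s_*f(\bar\xi^*+s_*u)$.

Assumption B implies $f(u)+|f'(u)|\le Ce^{-c|u|}$. Indeed, $f$ varies by a bounded factor on an interval of length $c(1+|u|)^{-L}$ about $u$, and its tail probabilities are exponentially small. Since $|\bar\xi^*|+|s_*-1|=O_P(n^{-1/2})$, we get
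$$\|\hat f-f\|_q\le s^{1-1/q}\|\check g-g_0\|_q+O_P(n^{-1/2}).$$
Here $s\to1$ in probability. Conditioning on $(\mu,\varsigma)$ completes the proof. $\square$

## APPENDIX B: PROOF OF NECESSITY

The notation of this appendix is independent of Appendix A. The design is uniform and the model is homoscedastic. An error of variance $v$ can be written as $v^{1/2}\xi$, so the constructions also belong to model (1.2).

We give the oracle only the centered and scaled errors. They are a function of the centered errors, so this covers both models. For any prior and any loss with values in $[0,1]$, the Bayes risk of the statistician exceeds that of the oracle by at most $\Delta_n$.

Throughout, $D^{1/d}$ is an integer, the $\zeta_j$ are independent uniform signs, and $a_*$ is a sufficiently small fixed positive number.

**PROOF OF THEOREM 2 FOR $\alpha\ge13/4$.** Here $\kappa(\alpha)=1/4$. Let $f_0$ be the logistic density with unit variance. All ratios $f_0^{(i)}/f_0$ are bounded, and the fourth moment is $21/5$. For small $a$, the function $f_a:=f_0-a^2f_0''/2$ is a density satisfying Assumption B. It has variance $1-a^2$ and kurtosis $21/5+12a^2/5+O(a^4)$.

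Choose a smooth $\varphi$ supported in $(-1,1)^d$ with $\sum_{j\in\mathbb Z^d}\varphi^2(x-j)=1$, and put
$$m_\zeta(x):=a\sum_j\zeta_j\varphi(D^{1/d}x-j).$$
Then $\|m_\zeta\|_\beta\le CaD^{\beta/d}$, $|m_\zeta|\le Ca$, $Em_\zeta(x)=0$ and $Em_\zeta^2(x)=a^2$.

Compare the data under $(0,f_0)$ with their mixture under $(m_\zeta,f_a)$. For one observation the likelihood ratio is $\ell_\zeta=f_a(y-m_\zeta(x))/f_0(y)$. Taylor's formula gives $|\ell_\zeta-1|\le Ca$ and $|E\ell_\zeta-1|\le Ca^3$. With an independent copy $\zeta'$ of $\zeta$, the chi-square divergence satisfies
$$1+\chi^2=E(1+\Gamma)^n\le Ee^{n\Gamma},\qquad\Gamma:=\iint(\ell_\zeta-1)(\ell_{\zeta'}-1)f_0\,dy\,dx.$$
We have $E\Gamma\le Ca^6$. Also, $\Gamma$ depends on at most $CD$ signs, and each of them changes it by at most $Ca^2/D$. The bounded differences inequality yields
$$\log(1+\chi^2)\le C(na^6+n^2a^4/D).\tag{B.1}$$

Let $\beta=d/4$. Take $D\sim sn$ with a fixed $s\geq1$, and $a=a_*D^{-1/4}$. By (B.1), the distance between the two laws of the data is at most $Ca_*^2/s+o(1)$.

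The oracle can compute the sample kurtosis. It is asymptotically normal with the same positive variance under $f_0$ and $f_a$, and $n^{1/2}a^2\to a_*^2s^{-1/2}$. So the distance between the two laws of the oracle's vector is at least $ca_*^2s^{-1/2}-o(1)$. The triangle inequality gives
$$2\liminf\Delta_n\ge a_*^2(cs^{-1/2}-Cs^{-1}),$$
which is positive for large $s$.

Let $\beta<d/4$. Take $D\sim n\log^3n$ and the values $a^2=in^{-1/2}\log n$, $i=1,\ldots,i_*$, where $i_*$ is fixed. Then $\|m_\zeta\|_\beta\to0$. By (B.1), all $i_*$ mixtures are within $o(1)$ of one law. The sample kurtosis identifies $i$ with probability tending to one. Hence $\liminf\Delta_n\ge1-1/i_*$ for every $i_*$. $\square$

**PROOF OF THEOREM 2 FOR $1<\alpha<13/4$.**

*The parameters.* Put $s:=1$ if $\beta=d\kappa(\alpha)$, and $s:=\lceil\log n\rceil$ if $\beta<d\kappa(\alpha)$. Choose integers $M,N,D$, with $N$ a multiple of $M$, as follows:
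$$\begin{aligned}&M=s,&&N\asymp(n/M)^{1/(2\alpha)},&&D\asymp nN^{-2}&&\text{if }\alpha\le2,\\&M=N,&&N\asymp n^{1/(2\alpha+1)},&&D\asymp snN^{-5/2}&&\text{if }\alpha>2.\end{aligned}$$
Set $\rho:=(M/n)^{1/2}$, $a:=a_*(D/n)^{1/2}$ and $\epsilon:=M^{-1/2}/\log n$. Substitution shows that $D\to\infty$, $M\le Cn^{1/5}$ and
$$\rho\asymp N^{-\alpha},\qquad aD^{\beta/d}\le Ca_*,\qquad aN\le Ca_*,\qquad(aN)^2M^{1/2}\ge ca_*^2s^{1/2}.\tag{B.2}$$
Moreover,
$$D(N\rho)^4+M^{1/2}(N\rho)^2\le n^{-c}.\tag{B.3}$$
Indeed, up to logarithmic factors both terms equal $N^{2-2\alpha}$ if $\alpha\le2$, and $N^{5/2-2\alpha}$ if $\alpha>2$.

Let $f_0$ be a smooth positive even density with unit variance. We require that $\log f_0$ is linear for large $|u|$ and that $f_0$ equals a constant $c_0$ on some interval $[-3w,3w]$. Let $\phi\ne0$ be smooth, supported in $[1/3,2/3]$ and orthogonal to polynomials of degree at most two.

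Divide the functions $\rho\,\phi(Nu/w-i)$, $0\le i<N$, into $M$ groups of equal size, and let $g_l$ be the sum over the $l$th group. For $\theta$ uniform on $\{-1,1\}^M$ put
$$g_\theta:=\sum_l\theta_lg_l,\qquad f_\theta:=f_0(1+g_\theta).$$
These densities have zero mean and unit variance, and they satisfy Assumption B by (B.2). The number $S_0^2:=nc_0\|g_l\|_2^2=c_0w\|\phi\|_2^2$ does not depend on $n$.

Let $0\le\varphi\le1$ be a nonzero smooth function supported inside the unit cube. Let $\varphi_1,\ldots,\varphi_D$ be its rescaled copies on $D$ congruent cubes. Put $m_\zeta:=a\sum_j\zeta_j\varphi_j$, with $\zeta$ independent of $\theta$. By (B.2), for small $a_*$ we have $\|m_\zeta\|_\beta\le1$ and $a<w/(3N)$. In particular, shifts by at most $a$ keep different bumps in disjoint fixed intervals.

The task is to estimate $\theta$. The loss is one if the number of wrong signs exceeds a level $z$, chosen below, and zero otherwise.

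*A binary experiment.* Suppose that a Poisson process has intensity $\nu(1+G)$ or $\nu(1-G)$ with equal probabilities. Assume $\int G=0$, $|G|\le C\rho$ and $S^2:=\nu\int G^2\in[c,C]$.

The log-likelihood ratio is the sum of $\log\{(1+G)/(1-G)\}$ over the points. It has mean $\pm2S^2+O(\rho)$ and variance $4S^2+O(\rho)$. The third absolute moment of its Lévy measure is $O(\rho)$. Splitting the process into many i.i.d. parts and applying the Berry–Esseen theorem shows that the Bayes error is
$$\mathcal N(-S)+O(\rho),\tag{B.4}$$
where $\mathcal N$ is the standard normal distribution function. Put $e_0:=\mathcal N(-S_0)$, and note that $\rho=o(M^{-1/2})$.

*The statistician.* Give the statistician a Poisson number of observations with mean $n_+:=(1+\epsilon)n$. This number exceeds $n$ with probability tending to one, so the Bayes risk increases by at most $o(1)$.

Put $J:=[-2w,2w]$. Given $(\theta,\zeta)$, the points with $y\notin J$ and those with $y\in J$ form independent Poisson processes. The outer process has intensity $n_+f_0(y-m_\zeta(x))$, which is free of $\theta$. The inner process has intensity $n_+c_0\{1+g_\theta(y-m_\zeta(x))\}$.

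Condition on the outer process. Then $\theta$ is still uniform and independent of $\zeta$. The $\zeta_j$ are independent, with posterior probabilities $\pi_j$ of being $+1$, and the $\pi_j$ are i.i.d. random variables.

In one cube, let $p_\pm$ be the two possible densities of the outer process. Their Hellinger affinity is at least $\exp(-Cna^2/D)\ge c$. By the Cauchy–Schwarz inequality,
$$E\pi_j(1-\pi_j)=\frac12\int\frac{p_+p_-}{p_++p_-}\ge\frac14\Big(\int\sqrt{p_+p_-}\Big)^2\ge c.$$
Thus, with probability tending to one,
$$D^{-1}\sum_j\pi_j(1-\pi_j)\ge c.\tag{B.5}$$

Let $\bar g_l(x,y)$ be the posterior mean of $g_l(y-m_\zeta(x))$. Given $\theta$, the inner process is a mixture of Poisson processes with intensities $\mu_\zeta$. We compare it with the Poisson process having the mean intensity $\bar\mu=n_+c_0(1+\sum_l\theta_l\bar g_l)$. With $\zeta'$ an independent copy from the posterior,
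$$1+\chi^2=E\exp\int\frac{(\mu_\zeta-\bar\mu)(\mu_{\zeta'}-\bar\mu)}{\bar\mu}=\prod_jE\exp\{t_j(\zeta_j-E\zeta_j)(\zeta_j'-E\zeta_j)\},$$
where $0\le t_j\le C(n/D)a^2\|g_\theta'\|_\infty^2\le C(N\rho)^2$. The variable multiplying $t_j$ is bounded and has zero mean. By Hoeffding's lemma and (B.3),
$$\log(1+\chi^2)\le CD(N\rho)^4\to0.$$
We may therefore replace the inner process by the Poisson process with intensity $\bar\mu$, at a cost of $o(1)$ in risk.

The functions $\bar g_l$ have disjoint supports and zero integrals. We now have $M$ independent binary experiments. For $x$ in the $j$th cube,
$$\int\bar g_l^2(x,y)\,dy=\|g_l\|_2^2-\pi_j(1-\pi_j)\|g_l(\cdot-a\varphi_j(x))-g_l(\cdot+a\varphi_j(x))\|_2^2.$$
For $|y|\le a$ we have $\|g_l(\cdot-y)-g_l(\cdot+y)\|_2^2\asymp(yN)^2\|g_l\|_2^2$. By (B.5), and since $a_*$ is small, each binary experiment satisfies
$$S_0^2/2\le S^2\le S_0^2(1+\epsilon)(1-c(aN)^2).$$
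By (B.2), $\epsilon+\rho=o((aN)^2)$. So (B.4) shows that each Bayes error is at least $e_0+c_1(aN)^2$, for a constant $c_1>0$.

The signs are independent under the posterior. Hence the coordinatewise Bayes rule makes the number of mistakes stochastically smallest. For every $z$, the risk of the statistician is at least
$$P\{\mathrm{Bin}(M,e_0+c_1(aN)^2)>z\}-o(1).\tag{B.6}$$

*The oracle.* Let $\hat\mu$ and $\hat\varsigma$ be the sample mean and standard deviation of the last $n':=\lceil\epsilon n\rceil$ errors. The variables $(\xi_l-\hat\mu)/\hat\varsigma$, $l\le n-n'$, are functions of the oracle's vector. With probability tending to one,
$$|\hat\mu|+|\hat\varsigma-1|\le\eta:=(\epsilon n)^{-1/2}\log n=o(\epsilon).$$
Given $(\hat\mu,\hat\varsigma)$, these variables are i.i.d., and on $J$ their density is $\hat\varsigma c_0\{1+g_\theta(\hat\mu+\hat\varsigma u)\}$. The expected number of them in $J$ is at least $(1-2\epsilon)nc_0|J|$.

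The oracle draws a Poisson number with mean $(1-3\epsilon)nc_0|J|$ and retains that many of the first values falling in $J$. Enough values are available with probability tending to one, because $\epsilon n^{1/2}\to\infty$. Up to $o(1)$ in total variation, it obtains a Poisson process on $J$ with intensity $(1-3\epsilon)nc_0\{1+g_\theta(\hat\mu+\hat\varsigma u)\}$.

The squared Hellinger distance from this process to the one with intensity $(1-3\epsilon)nc_0(1+g_\theta)$ is at most
$$Cn\eta^2(N\rho)^2=CM^{1/2}(N\rho)^2\log^3n,$$
which tends to zero by (B.3). The latter process consists of $M$ independent binary experiments with $S^2=(1-3\epsilon)S_0^2$. By (B.4), the risk of the oracle is at most
$$P\{\mathrm{Bin}(M,e_0+o(M^{-1/2}))>z\}+o(1).\tag{B.7}$$

*Comparison.* Let $s=1$ and take $z:=Me_0$. By (B.2), $c_1(aN)^2\ge c_2M^{-1/2}$ for some $c_2>0$. If $\alpha\le2$, then $M=1$, and (B.6) exceeds (B.7) by at least $c_2-o(1)$. If $\alpha>2$, the central limit theorem shows that (B.7) tends to $1/2$, while (B.6) is at least $\mathcal N(c_2/\sqrt{e_0(1-e_0)})-o(1)$. In both cases $\liminf\Delta_n>0$.

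Let $s\to\infty$ and take $z:=M(e_0+c_1(aN)^2/2)$. Since $(aN)^2M^{1/2}\to\infty$, Chebyshev's inequality shows that (B.6) tends to one and (B.7) tends to zero. Hence $\Delta_n\to1$. $\square$
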